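\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Np}{\mathbb{N}_+}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Sharp Adaptive Coding on Countable Alphabets\\ under Minimal Moment Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines which moment conditions on an envelope make adaptive
coding of memoryless sources over the positive integers possible. A single
polynomial-time code attains $(1+o(1))$ times the minimax redundancy of every
class whose envelope is eventually non-increasing and has a moment of some
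positive order, and of every class whose envelope has an exponential moment.
Under any weaker moment condition, no code is adaptive even within a constant
factor. Sharp adaptivity was known for envelopes with non-decreasing hazard
rate, whereas the best bound for regularly varying envelopes lost a factor of
order $\log\log n$. We also show that an elementary online code reduces that
factor to a constant, and that it is sharply adaptive for all slowly varying
non-increasing envelopes.
\end{abstract}

\section{Introduction}

\subsection{Universality and adaptivity}

We study lossless coding of memoryless sources over $\Np=\{1,2,\dots\}$. A
source is identified with its marginal $P=(p_j)_{j\ge1}$, and $P^n$ is the law
of the message $X_{1:n}$. Through Kraft's inequality, a code for messages of
length $n$ is identified with a probability $Q^n$ on $\Np^n$. Its expected
redundancy is the relative entropy $D(P^n,Q^n)$. Information is measured in
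bits: $\log$ has base $2$ and $\ln$ has base $e$. The maximal and minimax
redundancies over a class $\Lambda$ are
\[
R^+(Q^n,\Lambda^n)=\sup_{P\in\Lambda}D(P^n,Q^n),\qquad
R^+(\Lambda^n)=\inf_{Q^n}R^+(Q^n,\Lambda^n).
\]
A sequence $(Q^n)_n$ is \emph{adaptive} over a collection of classes if
\begin{equation}\label{eq:adaptive}
R^+(Q^n,\Lambda^n)\le(1+o_\Lambda(1))\,R^+(\Lambda^n)\qquad(n\to\infty)
\end{equation}
for each $\Lambda$ in the collection. We say \emph{sharply} adaptive to stress
that the leading constant is $1$.

\subsection{Adaptive coding over envelope classes}

The class of all memoryless sources over $\Np$ has infinite minimax
redundancy. \citet{BGG09} proposed the following subclasses.

\begin{dfn}
An \emph{envelope} is a function $f\colon\Np\to[0,1]$ with infinite support
such that $1<\|f\|<\infty$, where $\|f\|=\sum_jf(j)$. The \emph{envelope class}
$\Lambda_f$ consists of the memoryless sources with $p_j\le f(j)$ for all $j$.
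\end{dfn}

\citet{Bon11} showed that his auto-censuring code is adaptive over
exponentially decreasing envelopes. The main theorem of \citet{BBG14} extends
this to envelopes with finite and non-decreasing hazard rate, all of which
decay at least geometrically.

Later work reached heavier tails by relaxing \eqref{eq:adaptive}.
\citet{BGO15} handle Fr\'echet max-stable envelopes within a factor
$O(\log n)$. The strongest result we know of is due to \citet{BHBG16}: their
pattern censoring code is adaptive within a factor $O(\log\log n)$ over
non-increasing envelopes that are regularly varying with index
$\alpha\in[0,1)$ (Definition~\ref{dfn:rv}). These results leave open whether
an unbounded factor has to be paid, already for power laws.

We prove that no factor has to be paid, and that regular variation is not
needed. Monotonicity and one moment of arbitrarily small order are enough for
\eqref{eq:adaptive}. This moment condition cannot be weakened.

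The reason is as follows. The minimax redundancy is essentially a sum over
symbols of redundancies of Poisson families. Hence a code that knows $f$ may
encode the count of each symbol $j$ separately, with a distribution that
depends on $nf(j)$. A monotone envelope can be replaced at little cost by one
that is constant on slowly growing blocks of symbols. On each block the
informed code is then a product of identical distributions. Sending the
multiset of counts in the block, and then their arrangement, competes with all
such products at once. It remains to tell the decoder which dyadic scales are
occupied, and this is where the moment condition enters.

Several ingredients are borrowed. The reduction to Poisson families is due to
\citet{AJOS14} for worst-case regret, and was carried over to expected
redundancy by \citet{BHBG16}. Geometric blocks for monotone functions go back
to \citet{Bir87}; \citet{AJOS14b} use them to compress monotone sources. Blocks
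are also a classical route to sharp adaptivity in the Gaussian sequence model
\citep{CT02}, where \citet{Zha05} combines them with empirical Bayes rules.
Counting profiles by integer partitions comes from pattern coding
\citep{OSZ04}.

\subsection{Roadmap}

Section~\ref{sec:codes} describes two codes, and Section~\ref{sec:env} sets up
notation for envelopes. The results are stated in Section~\ref{sec:main}.
Minimax redundancies are evaluated in Section~\ref{sec:minimax}. The two codes
are analyzed in Sections~\ref{sec:bp} and~\ref{sec:et}.
Section~\ref{sec:limits} shows that the moment conditions are necessary. Two
analytic proofs are deferred to the Appendix.

\section{The BP-code and the ET-code}\label{sec:codes}

Let $N_j$ be the number of occurrences of $j$ in the message $x_{1:n}$. For
$k\ge0$, the $k$th \emph{octave} is the integer interval $O_k=[2^k,2^{k+1})$.
It is \emph{occupied} if it contains a symbol of the message. Positive integers
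are written with the $\delta$ code of \citet{Eli75}, whose length function
$\ell$ is non-decreasing and satisfies
\begin{equation}\label{eq:elias}
1\le\ell(m)\le\log m+2\log(1+\log m)+1\le1+3\log m\le3m .
\end{equation}

\subsection{The block-profile code}

Fix $u,r\in\{1,\dots,n\}$. The \emph{blocks} are the non-empty sets of the form
\[
\{j\in O_k:\ j>u,\ \lfloor rj/2^k\rfloor=i\},\qquad k\ge0,\quad r\le i<2r .
\]
They partition $\{j:j>u\}$ into intervals. Each octave contains at most $r$
blocks, and each block $B$ satisfies
\begin{equation}\label{eq:block}
\max B\le(1+1/r)\min B .
\end{equation}
The \emph{profile} of $B$ is the multiset of the non-zero counts $N_j$,
$j\in B$. It is a partition of the integer $s_B=\sum_{j\in B}N_j$.

The codeword has four parts. A rank in a set of known size $a$ is written with
$\lceil\log a\rceil$ bits.
\begin{enumerate}
\item The Elias codewords of $n$, $u$, $r$, and of $N_j+1$ for $j\le u$.
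\item If $k_1<\dots<k_d$ are the occupied octaves and $k_0=-1$, the Elias
codewords of $d$ and of the gaps $k_i-k_{i-1}$.
\item For each block $B$ of an occupied octave: the Elias codeword of $s_B+1$,
the rank of the profile among the partitions of $s_B$, and the rank of
$(N_j)_{j\in B}$ among its distinct rearrangements.
\item The rank of $x_{1:n}$ among the $n!/\prod_jN_j!$ messages with the same
counts.
\end{enumerate}
The \emph{block-profile code} (\textsc{bp}-code) uses a pair $(u,r)$ that gives
the shortest codeword. It is a prefix code on the set of all finite messages.
If $L$ is its length function, its coding probability $Q^n_{\mathrm{BP}}$ is
proportional to $2^{-L}$ on $\Np^n$, so that $-\log Q^n_{\mathrm{BP}}\le L$.

\begin{rem}
Take $u=3$, $r=2$ and the message $1,9,1,2,12,1,9,3,1,10,40,2$. The occupied
octaves are $0,1,3,5$. The blocks to be described are $[8,11]$, $[12,15]$,
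$[32,47]$ and $[48,63]$, with totals $3,1,1,0$. The first has counts
$(0,2,1,0)$, profile $2+1$, and $12$ rearrangements.
\end{rem}

Encoding and decoding take time polynomial in $n$ and $\log\max_ix_i$. There
are $n^2$ pairs $(u,r)$, with at most $n^2$ blocks to describe for each.
Partitions and multiset permutations of size at most $n$ are ranked by
enumerative coding \citep{Cov73}. A rearrangement is specified by such a
permutation and by a subset of $B$ with at most $n$ elements. The subset with
offsets $0\le y_1<y_2<\cdots$ has rank $\sum_i\binom{y_i}{i}$, and it is
recovered from this rank by successive binary searches.

\subsection{The Elias-tree code}

The \textsc{bp}-code reads the whole message before writing. The second code
works online. Consider the binary tree of the Elias $\gamma$ code, with each
node identified with the set of integers below it. The internal nodes are
\[
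V_k=[2^k,\infty)\quad(k\ge0),\qquad I_{h,i}=[i2^h,(i+1)2^h)\quad(h\ge1,\ i\ge1).
\]
The root is $V_0$. The children of $V_k$ are $O_k=I_{k,1}$ and $V_{k+1}$, those
of $I_{h,i}$ are its two halves, and the leaves are the sets $I_{0,i}=\{i\}$.

The \emph{Elias-tree code} (\textsc{et}-code) runs a binary
Krichevsky--Trofimov predictor at every internal node. If $s_v$ past symbols
belong to $v$, the step from $v$ to its child $v'$ has probability
$(s_{v'}+\frac12)/(s_v+1)$. The probability of the next symbol is the product
of these numbers along its path. This defines $Q^n_{\mathrm{ET}}$. A symbol $x$
costs $2\lfloor\log x\rfloor+1$ binary arithmetic coding steps and counter
updates. The construction is a standard one, namely a P\'olya tree mixture
\citep{Fer74}. Our contribution is its analysis over envelope classes.

\section{Counting function and Poisson capacity}\label{sec:env}

The tail function and the counting function of an envelope $f$ are
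\[
\Fb(u)=\sum_{j>u}f(j),\qquad \nu_f(t)=\#\{j:f(j)\ge1/t\}.
\]

\begin{dfn}\label{dfn:rv}
The envelope $f$ is \emph{regularly varying with index} $\alpha\in[0,1]$ if
$\nu_f(xt)/\nu_f(t)\to x^\alpha$ as $t\to\infty$, for all $x>0$. If $\alpha=0$
it is \emph{slowly varying}.
\end{dfn}

For $0<\alpha<1$, an envelope $f(j)\sim cj^{-1/\alpha}$ has index $\alpha$. An
envelope $f(j)\sim c/(j\ln^2j)$ has index $1$.

\begin{rem}\label{rem:hazard}
The hazard rate assumption of \citet{BBG14} implies that, for large $k$, the
ratios $\rho_k=\Fb(k)/\Fb(k-1)$ lie in $(0,1)$ and are non-increasing. Then
\[
\frac{f(k+1)}{f(k)}=\frac{\rho_k(1-\rho_{k+1})}{1-\rho_k}\longrightarrow\lim_k\rho_k<1 .
\]
So $f$ is eventually decreasing and has an exponential moment. It is slowly
varying because $\nu_f(2t)-\nu_f(t)$ is bounded.
\end{rem}

Let $\Po_x$ be the Poisson distribution with mean $x$. For $\lambda\ge0$, put
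\begin{equation}\label{eq:capacity}
C(\lambda)=\inf_q\sup_{0\le x\le\lambda}D(\Po_x,q)=\sup_\Theta I(\Theta;Y).
\end{equation}
Here $q$ ranges over the distributions on $\N=\{0,1,\dots\}$, $\Theta$ ranges
over the random variables with values in $[0,\lambda]$, and $Y$ has law
$\Po_\Theta$ given $\Theta$. The second equality is the redundancy-capacity
theorem \citep{Hau97}. Thus $C$ is the capacity of the Poisson channel under a
peak constraint. With $\varphi(\lambda)=\frac12\log(1+\lambda)$, define
\[
S_f(t)=\sum_jC(tf(j)),\qquad\Phi_f(t)=\sum_j\varphi(tf(j)).
\]

\section{Main results}\label{sec:main}

\begin{thm}\label{thm:main}
The \textsc{bp}-code is adaptive over all classes $\Lambda_f$ such that, for
some $\delta>0$, one of the following holds:
\begin{enumerate}[(i)]
\item $f$ is eventually non-increasing and $\sum_jj^\delta f(j)<\infty$;
\item $\sum_je^{\delta j}f(j)<\infty$;
\item $f$ is eventually non-increasing, regularly varying with index $1$, and
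$\sum_j(\log j)^\delta f(j)<\infty$.
\end{enumerate}
For every such envelope, as $n\to\infty$,
\[
R^+(Q^n_{\mathrm{BP}},\Lambda_f^n)\sim R^+(\Lambda_f^n)\sim\sum_jC(nf(j)).
\]
\end{thm}

By Remark~\ref{rem:hazard}, the envelopes of \citet{BBG14} satisfy both (i) and
(ii). The next corollary replaces the factor $O(\log\log n)$ of \citet{BHBG16}
by $1+o(1)$. It also reaches the index $1$, which their adaptivity theorem
excludes.

\begin{cor}\label{cor:rv}
Let $f$ be eventually non-increasing and regularly varying with index
$\alpha\in[0,1]$. If $\alpha=1$, assume that $\sum_jf(j)\log(1/f(j))<\infty$.
Then $R^+(Q^n_{\mathrm{BP}},\Lambda_f^n)\sim R^+(\Lambda_f^n)$. For
$0<\alpha<1$, both sides are equivalent to
\[
\nu_f(n)\;\alpha\int_0^\infty\frac{C(x)}{x^{1+\alpha}}\dd x .
\]
\end{cor}

The moment conditions in (i) and (ii) are the weakest possible.

\begin{thm}\label{thm:limits}
Let $w\colon\Np\to[1,\infty)$ be non-decreasing.
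\begin{enumerate}[(a)]
\item There is an adaptive code over the non-increasing envelopes with
$\sum_jw(j)f(j)<\infty$ if and only if $\liminf_j\frac{\log w(j)}{\log j}>0$.
\item There is an adaptive code over all envelopes with
$\sum_jw(j)f(j)<\infty$ if and only if $\liminf_j\frac{\log w(j)}{j}>0$.
\end{enumerate}
In either case, if the condition fails, then for every sequence $(Q^n)_n$ the
collection contains an envelope $f$ with
\[
\limsup_{n\to\infty}\frac{R^+(Q^n,\Lambda_f^n)}{R^+(\Lambda_f^n)}=\infty .
\]
\end{thm}

The auto-censuring and pattern censoring codes are online and computationally
light. Their guarantees can be improved without giving up these features.

\begin{thm}\label{thm:online}
If $f$ is eventually non-increasing and regularly varying with index
$\alpha\in[0,1)$, then
\[
\limsup_{n\to\infty}\frac{R^+(Q^n_{\mathrm{ET}},\Lambda_f^n)}{\Phi_f(n)}
\le\frac{4^\alpha}{2^{1-\alpha}-1}.
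\]
Consequently the \textsc{et}-code is sharply adaptive for $\alpha=0$. For
$0<\alpha<1$ it is adaptive within a constant factor that depends only on
$\alpha$.
\end{thm}

\begin{rem}
Theorem~\ref{thm:main} also holds for a sequential code. Extend each
$Q^m_{\mathrm{BP}}$ arbitrarily to infinite sequences, and mix these laws with
weights $1/(m(m+1))$. The resulting process loses at most $2\log(n+1)$ bits at
length $n$, which is negligible by \eqref{eq:superlog} below. We do not claim
that its conditional probabilities can be computed efficiently.
\end{rem}

\section{Minimax redundancies}\label{sec:minimax}

\subsection{Coding a single count}

We use two elementary facts. First, by Stirling's bound,
\begin{equation}\label{eq:mode}
\Po_x(k)\le\Po_k(k)\le(1+k)^{-1/2}\qquad(x\ge0,\ k\in\N).
\end{equation}
Second, if $Y_1,Y_2,\dots$ are discrete, have finite entropy, and are i.i.d.\
given $\Theta$, then
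\begin{equation}\label{eq:concave}
k\mapsto I(\Theta;Y_{1:k})\quad\text{is concave on }\N .
\end{equation}
Indeed, its increments $H(Y_{k+1}\mid Y_{1:k})-H(Y_1\mid\Theta)$ are
non-increasing by stationarity. The next proposition is proved in the Appendix.

\begin{prop}\label{prop:C}
On $(0,\infty)$, the function $C$ is positive, continuous and non-decreasing,
and $C(\lambda)/\lambda$ is non-increasing. Moreover,
\[
C(\lambda)\le\lambda\log e,\qquad
\varphi(\lambda)-2\le C(\lambda)\le\varphi(\lambda)+1 .
\]
\end{prop}

In particular $S_f(n)$ is finite. Each of the infinitely many $j$ with $f(j)>0$
contributes $(\frac12+o(1))\log n$ to $S_f(n)$ and to $\Phi_f(n)$. Hence
\begin{equation}\label{eq:superlog}
\log n=o(S_f(n)),\qquad\log n=o(\Phi_f(n)).
\end{equation}

Counts in a message of fixed length are binomial. To pass to them, we use the
non-decreasing function
\[
c_n(\theta)=C(n\theta)+2\theta\log(n+1),\qquad0\le\theta\le1 .
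\]

\begin{prop}\label{prop:binomial}
For $n\ge1$ and $\theta\in[0,1]$, there is a distribution $q_\theta$ on $\N$
such that, whenever $N\sim\mathrm{Bin}(n,p)$ with $p\le\theta$,
\[
\E\log\frac{\Po_{np}(N)}{q_\theta(N)}\le c_n(\theta).
\]
\end{prop}

\begin{proof}
The left side is at most $D(\mathrm{Bin}(n,p),q_\theta)$, because
$D(\mathrm{Bin}(n,p),\Po_{np})\ge0$. For $\theta=0$, take the point mass at
$0$. For $\theta>1/2$, take the uniform distribution on $\{0,\dots,n\}$.

Let $0<\theta\le1/2$ and $\lambda=n\theta(1+\theta)$. Choose $q$ such that
$D(\Po_x,q)\le C(\lambda)+\theta/2$ for all $x\le\lambda$. Consider the channel
that, on input $k$, throws $k$ balls uniformly into $n$ urns and returns the
number of non-empty urns. It maps $\Po_x$ to $\mathrm{Bin}(n,1-e^{-x/n})$. Let
$q_\theta$ be the image of $q$. For $p\le\theta$ we have
$-n\ln(1-p)\le\lambda$. By data processing and Proposition~\ref{prop:C},
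\[
D(\mathrm{Bin}(n,p),q_\theta)\le(1+\theta)C(n\theta)+\frac\theta2
\le C(n\theta)+\theta\Big(\frac32+\frac12\log(n+1)\Big)\le c_n(\theta).\qedhere
\]
\end{proof}

\subsection{Minimax rate}

The multinomial distribution is a product of Poisson distributions conditioned
on their sum, and $\Po_n(n)\ge1/(e\sqrt n)$. Hence, for every message of
positive probability,
\begin{equation}\label{eq:type}
\log P^n(x_{1:n})+\log\frac{n!}{\prod_jN_j!}
=\log\frac{\prod_j\Po_{np_j}(N_j)}{\Po_n(n)}
\le\sum_j\log\Po_{np_j}(N_j)+\log(e\sqrt n).
\end{equation}

\begin{rem}\label{rem:finite}
To bound $R^+(Q^n,\Lambda_f^n)$ from above, it suffices to consider finitely
supported sources. Indeed, if $P\in\Lambda_f$, then $p_i<f(i)$ for some $i$,
since $\|f\|>1$. For large $J$, moving the mass of $(J,\infty)$ to $i$ gives a
member of $\Lambda_f$. These sources converge to $P$ as $J\to\infty$, and
relative entropy is lower semicontinuous.
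\end{rem}

The next proposition is a fixed-length form, with a logarithmic remainder, of
the Poisson reduction of \citet{AJOS14} and \citet{BHBG16}.

\begin{prop}\label{prop:minimax}
Let $f$ be any envelope, and let $m$ satisfy $\sum_{j\le m}f(j)\ge1\ge\Fb(m)$.
For all $n\ge1$,
\[
S_f(n)-mC(n)\le R^+(\Lambda_f^n)\le S_f(n)+2\|f\|\log(n+1)+\log(e\sqrt n).
\]
In particular, $R^+(\Lambda_f^n)\sim S_f(n)$.
\end{prop}

\begin{proof}
The function $Q(x_{1:n})=\frac{\prod_jN_j!}{n!}\prod_jq_{f(j)}(N_j)$ has total
mass at most $1$. By \eqref{eq:type},
\[
\log\frac{P^n(x_{1:n})}{Q(x_{1:n})}\le\log(e\sqrt n)
+\sum_j\log\frac{\Po_{np_j}(N_j)}{q_{f(j)}(N_j)} .
\]
If $P\in\Lambda_f$ has finite support, all but finitely many summands are
non-negative constants. We may therefore take expectations term by term, and
Proposition~\ref{prop:binomial} gives the upper bound.

For the lower bound, fix $J>m$ and independent variables
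$\Theta_j\in[0,f(j)]$, $m<j\le J$. Define a random member of $\Lambda_f$ by
$p_j=\Theta_j$ for $m<j\le J$, by $p_j=0$ for $j>J$, and by spreading the
remaining mass over $\{1,\dots,m\}$ proportionally to $f$. Bayes redundancy is
at most minimax redundancy, so $R^+(\Lambda_f^n)\ge I(\Theta;X_{1:n})$.

Let $Z\sim\Po_n$ be independent of everything else, and let $Y_j$ count the
occurrences of $j$ in $X_{1:Z}$. The pairs $(\Theta_j,Y_j)$, $m<j\le J$, are
independent, and $Y_j$ has law $\Po_{n\Theta_j}$ given $\Theta_j$. By
\eqref{eq:concave} with Jensen's inequality, and then by data processing,
\[
I(\Theta;X_{1:n})\ge I(\Theta;X_{1:Z}\mid Z)\ge\sum_{m<j\le J}I(\Theta_j;Y_j).
\]
Optimize the law of each $\Theta_j$ and let $J\to\infty$. This gives
$R^+(\Lambda_f^n)\ge\sum_{j>m}C(nf(j))\ge S_f(n)-mC(n)$. The equivalence
follows from \eqref{eq:superlog}.
\end{proof}

Under regular variation, $S_f$ and $\Phi_f$ are evaluated by standard
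arguments, given in the Appendix. For $\alpha=0$ this recovers the minimax rate
found by \citet{BHBG16}.

\begin{prop}\label{prop:rv}
Let $f$ be regularly varying with index $\alpha\in[0,1)$. If $\alpha=0$, then
\[
S_f(t)\sim\Phi_f(t)\sim\frac{\log e}{2}\int_1^t\frac{\nu_f(s)}{s}\dd s .
\]
If $\alpha>0$ and $g\in\{C,\varphi\}$, then
$\sum_jg(tf(j))\sim\nu_f(t)\,\alpha\int_0^\infty g(x)x^{-1-\alpha}\dd x$. In
both cases $\Phi_f(xt)/\Phi_f(t)\to x^\alpha$ for all $x>0$.
\end{prop}

\section{Redundancy of the BP-code}\label{sec:bp}

\subsection{Elias encoding of the occupied octaves}

Let $G=\sum_{i=1}^d\ell(k_i-k_{i-1})$ be the number of bits spent on the gaps
between occupied octaves. It does not depend on $(u,r)$, and $G\ge d$. Put
$G_f(n)=\sup_{P\in\Lambda_f}\E G$.

\begin{prop}\label{prop:octaves}
Let $\delta>0$. If $\sum_jj^\delta f(j)<\infty$, then $G_f(n)=O(\log n)$. If
$\sum_j(\log j)^\delta f(j)<\infty$, then $G_f(n)=O(n^{1/(1+\delta)}\log n)$.
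\end{prop}

\begin{proof}
Let $M_n=\max_{i\le n}X_i$. By \eqref{eq:elias},
$G\le3(k_d+1)\le3(1+\log M_n)$. The first claim follows from Jensen's
inequality:
\[
\E\log M_n\le\frac1\delta\log\E M_n^\delta
\le\frac1\delta\log\Big(n\sum_jj^\delta f(j)\Big).
\]
For the second claim, let $a_k=\sum_{j\in O_k}f(j)$, so that
$\sum_kk^\delta a_k<\infty$. Octave $k$ is occupied with probability at most
$\min(1,na_k)$, and it then contributes at most $\ell(k+1)$ to $G$. With
$K=n^{1/(1+\delta)}$,
\[
\E G\le\sum_{k\le K}\ell(k+1)
+n\Big(\sup_{k>K}\frac{\ell(k+1)}{k^\delta}\Big)\sum_kk^\delta a_k
=O\big((K+nK^{-\delta})\log n\big),
\]
and $nK^{-\delta}=K$.
\end{proof}

\subsection{Profile coding}

The next bound holds for all choices of the distributions $q_B$ at once,
although the encoder uses none of them.

\begin{prop}[\textsc{pointwise bound}]\label{prop:pointwise}
Fix $u,r\in\{1,\dots,n\}$, and attach a distribution $q_B$ on $\N$ to each
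block $B$. With $T=\sum_{j>u}N_j$, every message satisfies
\[
L(x_{1:n})\le\log\frac{n!}{\prod_jN_j!}+\sum_{j\le u}\ell(N_j+1)
+\sum_B\sum_{j\in B}\log\frac1{q_B(N_j)}+4rG+9\sqrt{rGT}+4\ell(n)+1 .
\]
\end{prop}

\begin{proof}
The integers $n,u,r,d$ cost at most $4\ell(n)$ bits, and the gaps cost $G$
bits. The fourth part of the codeword costs at most $1+\log(n!/\prod_jN_j!)$
bits.

Consider a block $B$ described in the third part. An integer $s$ has at most
$\exp(\pi\sqrt{2s/3})$ partitions \citep[Theorem~14.5]{Apo76}. By
\eqref{eq:elias} and $\ln(1+s)\le\sqrt s$, the total and the profile of $B$
together cost at most
\[
2+\big(3+\pi\sqrt{2/3}\big)(\log e)\sqrt{s_B}\le2+9\sqrt{s_B}
\]
bits. All rearrangements of $(N_j)_{j\in B}$ have the same probability
$\prod_{j\in B}q_B(N_j)$ under $q_B^{\otimes B}$. Their number is at most the
inverse of this probability, so the rank of the arrangement costs at most
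$1+\sum_{j\in B}\log(1/q_B(N_j))$ bits.

At most $rd\le rG$ blocks are described. The Cauchy--Schwarz inequality gives
$\sum_B\sqrt{s_B}\le\sqrt{rGT}$, and $G+3rG\le4rG$. Blocks that are not
described contribute non-negative terms to the stated bound.
\end{proof}

Given $(u,r)$, define the rounded envelope by $\tilde f(j)=f(j)$ for $j\le u$,
and by $\tilde f(j)=\max_Bf$ for $j$ in a block $B$. Let
$\psi(\lambda)=3+2\log(1+\log(1+\lambda))$.

\begin{prop}\label{prop:oracle}
For every envelope $f$ and all $u,r\in\{1,\dots,n\}$,
\begin{equation}\label{eq:oracle}
R^+(Q^n_{\mathrm{BP}},\Lambda_f^n)\le\sum_jc_n(\tilde f(j))
+\sum_{j\le u}\psi(nf(j))+4rG_f(n)+9\sqrt{rG_f(n)\,n\Fb(u)}+13\log n+7 .
\end{equation}
If $f$ is non-increasing, then
\begin{equation}\label{eq:rounding}
\sum_jc_n(\tilde f(j))\le\Big(1+\frac1r\Big)\big(S_f(n)+2\|f\|\log(n+1)\big).
\end{equation}
\end{prop}

\begin{proof}
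By Remark~\ref{rem:finite}, let $P\in\Lambda_f$ have finite support. Let $q_B$
be the distribution of Proposition~\ref{prop:binomial} for $\theta=\max_Bf$.
Proposition~\ref{prop:pointwise} and \eqref{eq:type} give
\begin{align*}
L(X_{1:n})+\log P^n(X_{1:n})
&\le\sum_{j\le u}\big(\ell(N_j+1)+\log\Po_{np_j}(N_j)\big)
+\sum_B\sum_{j\in B}\log\frac{\Po_{np_j}(N_j)}{q_B(N_j)}\\
&\quad+4rG+9\sqrt{rGT}+13\log n+7 .
\end{align*}
Again all but finitely many summands are non-negative constants, and we take
expectations term by term.

By Proposition~\ref{prop:binomial}, the term of index $j>u$ has expectation at
most $c_n(\tilde f(j))$. By \eqref{eq:elias} and \eqref{eq:mode}, the term of
index $j\le u$ is at most $\varphi(N_j)+\psi(N_j)-2$. The function
$\varphi+\psi$ is concave and increasing, so this term has expectation at most
\[
\varphi(nf(j))-2+\psi(nf(j))\le c_n(f(j))+\psi(nf(j)),
\]
by Proposition~\ref{prop:C}. Finally,
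$\E\sqrt{GT}\le\sqrt{\E G\,\E T}\le\sqrt{G_f(n)\,n\Fb(u)}$. This proves
\eqref{eq:oracle}.

Now let $f$ be non-increasing and let $y>0$. The set $\{j:c_n(f(j))>y\}$ equals
$\{1,\dots,m\}$ for some $m\ge0$. If $c_n(\tilde f(j))>y$, then either $j\le m$
or $j$ lies in a block $B$ with $\min B\le m$. In both cases $j\le(1+1/r)m$, by
\eqref{eq:block}. Therefore
\[
\#\{j:c_n(\tilde f(j))>y\}\le(1+1/r)\,\#\{j:c_n(f(j))>y\}.
\]
Integrating over $y$ gives \eqref{eq:rounding}.
\end{proof}

\subsection{Adaptivity}

\begin{rem}\label{rem:monotone}
If $f$ is eventually non-increasing, then $f^*(j)=\max_{i\ge j}f(i)$ is a
non-increasing envelope that differs from $f$ at finitely many points, and
$\Lambda_f\subset\Lambda_{f^*}$. Passing to $f^*$ preserves moment conditions
and regular variation. It changes $S_f(n)$ and $\Phi_f(n)$ by $O(\log n)$,
which is negligible by \eqref{eq:superlog}. In the proofs we may therefore take
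such envelopes to be non-increasing.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:minimax}, it suffices to show that
\[
\Gamma=\limsup_n\frac{R^+(Q^n_{\mathrm{BP}},\Lambda_f^n)}{S_f(n)}\le1 .
\]
Put $\eta(A)=\sup_{\lambda\ge A}\psi(\lambda)/C(\lambda)$. By
Proposition~\ref{prop:C}, $\eta(A)\to0$ as $A\to\infty$.

In all three cases,
\begin{equation}\label{eq:negligible}
G_f(n)=o(S_f(n)).
\end{equation}
In cases (i) and (ii), this follows from Proposition~\ref{prop:octaves} and
\eqref{eq:superlog}. In case (iii), it follows from the same proposition and
$S_f(n)\ge C(1)\nu_f(n)=n^{1+o(1)}$.

\emph{Cases (i) and (iii).} Take $f$ non-increasing. Fix $r\ge1$ and
$A\ge\|f\|$, and let $u=\nu_f(n/A)$. For large $n$ we have $r\le n$ and
$1\le u\le n\|f\|/A\le n$. Moreover, $nf(j)\ge A$ exactly when $j\le u$. The
definition of $\eta$ and the monotonicity of $C(\lambda)/\lambda$ give
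\[
\sum_{j\le u}\psi(nf(j))\le\eta(A)S_f(n),\qquad
n\Fb(u)\le\frac{A}{C(A)}\,S_f(n).
\]
By \eqref{eq:negligible}, the two terms of \eqref{eq:oracle} that involve
$G_f(n)$ are $o(S_f(n))$. With \eqref{eq:rounding} and \eqref{eq:superlog} we
get $\Gamma\le1+1/r+\eta(A)$. Let $r$ and $A$ tend to infinity.

\emph{Case (ii).} Here $f(j)\le ae^{-\delta j}$ for some $a$. Take $r=1$ and
$u=\lceil(2/\delta)\ln n\rceil$, which is at most $n$ for large $n$. By
\eqref{eq:block}, $\tilde f(j)\le ae^{-\delta j/2}$, so that
$n\Fb(u)\le n\sum_{j>u}\tilde f(j)=O(1)$. Since $c_n(\theta)\le4n\theta$,
\[
\sum_jc_n(\tilde f(j))\le S_f(n)+O(\log n).
\]
For fixed $A$, we also have
$\sum_{j\le u}\psi(nf(j))\le\eta(A)S_f(n)+u\psi(A)$, and $u\psi(A)=O(\log n)$.
Hence \eqref{eq:oracle} gives $\Gamma\le1+\eta(A)$. Let $A\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rv}]
Take $f$ non-increasing. If $\alpha<1$, choose $\beta\in(\alpha,1)$. Then
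$\nu_f(t)=O(t^\beta)$, and $j\le\nu_f(1/f(j))$ gives $f(j)=O(j^{-1/\beta})$. So
(i) holds. If $\alpha=1$, the bound $jf(j)\le\|f\|$ shows that (iii) holds with
$\delta=1$. The explicit equivalent comes from Proposition~\ref{prop:rv}.
\end{proof}

\begin{rem}
For power laws the convergence is polynomially fast. Let $f$ be non-increasing
with $f(j)\sim cj^{-1/\alpha}$, where $0<\alpha<1$, and let
$\gamma=\alpha^2/(1+2\alpha)$. Taking $r=\lceil n^\gamma\rceil$ and
$u=\lceil n^{\alpha-\gamma}\rceil$ in Proposition~\ref{prop:oracle} gives
\[
R^+(Q^n_{\mathrm{BP}},\Lambda_f^n)
=\big(1+O(n^{-\gamma}\sqrt{\log n})\big)R^+(\Lambda_f^n).
\]
\end{rem}

\section{Redundancy of the ET-code}\label{sec:et}

The Krichevsky--Trofimov probability of a binary string of length $s\ge1$ is at
least $1/(2\sqrt s)$ times its probability under any Bernoulli source
\citep[Lemma~1]{WST95}. Its pointwise redundancy is therefore at most
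$\varphi(4s)$, and this remains true for $s=0$.

\begin{prop}\label{prop:tree}
Let $f$ be a non-increasing envelope and put $b_h=2^{-h}\Phi_f(2^{h+2}n)$. For
all $n,K\ge1$,
\[
R^+(Q^n_{\mathrm{ET}},\Lambda_f^n)\le\sum_{h\ge1}b_h+K\varphi(4n)
+\sum_{h\ge K}(h+1)b_h .
\]
\end{prop}

\begin{proof}
Let $P\in\Lambda_f$. Both $P^n(x_{1:n})$ and $Q^n_{\mathrm{ET}}(x_{1:n})$
factor over the internal nodes. Their factors at $v$ are a Bernoulli
probability and the Krichevsky--Trofimov probability of the same binary string,
of length $s_v=\#\{i\le n:x_i\in v\}$. By Jensen's inequality,
\[
D(P^n,Q^n_{\mathrm{ET}})\le\sum_v\E\varphi(4s_v)\le\sum_v\varphi(4nP(v)).
\]
Let $h\ge0$ and $i\ge1$. Since $f$ is non-increasing, $P(I_{h,i})\le2^hf(j)$
for each of the $2^h$ integers $j\in((i-1)2^h,i2^h]$. Averaging over these $j$
and summing over $i$ gives
\[
\sum_{i\ge1}\varphi(4nP(I_{h,i}))\le b_h .
\]
So the internal nodes $I_{h,i}$ contribute at most $\sum_{h\ge1}b_h$. The nodes
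$V_k$ with $k<K$ contribute at most $K\varphi(4n)$. For $k\ge K$, subadditivity
of $\varphi$ gives
\[
\varphi(4nP(V_k))\le\sum_{h\ge k}\varphi(4nP(I_{h,1}))\le\sum_{h\ge k}b_h .
\]
Summing over $k\ge K$ completes the proof.
\end{proof}

We now need Potter's bound \citep[Theorem~1.5.6]{BGT89}. If a function $U$ is
regularly varying with index $\alpha$ and $\epsilon>0$, there is $t_0$ such
that
\begin{equation}\label{eq:potter}
U(yt)/U(t)\le2\max(y^{\alpha-\epsilon},y^{\alpha+\epsilon})
\qquad\text{whenever }t\ge t_0\text{ and }yt\ge t_0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
Take $f$ non-increasing, by Remark~\ref{rem:monotone}. By
Proposition~\ref{prop:rv}, $b_h/\Phi_f(n)\to4^\alpha2^{-(1-\alpha)h}$ for each
$h$. Fix $\beta\in(\alpha,1)$. By \eqref{eq:potter}, for large $n$ these ratios
are at most $8\cdot2^{-(1-\beta)h}$ for all $h$. Proposition~\ref{prop:tree},
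dominated convergence and \eqref{eq:superlog} give
\[
\limsup_n\frac{R^+(Q^n_{\mathrm{ET}},\Lambda_f^n)}{\Phi_f(n)}
\le\frac{4^\alpha}{2^{1-\alpha}-1}+4^\alpha\sum_{h\ge K}(h+1)2^{-(1-\alpha)h}.
\]
Let $K\to\infty$. By Propositions~\ref{prop:minimax} and~\ref{prop:rv}, the
ratio $\Phi_f(n)/R^+(\Lambda_f^n)$ has a finite limit that depends only on
$\alpha$. For $\alpha=0$, both this limit and $4^\alpha/(2^{1-\alpha}-1)$
equal $1$.
\end{proof}

\section{Limits of adaptivity}\label{sec:limits}

The obstruction consists of $m$ small masses, each hidden in one of $2^s$
places. A code that knows the envelope pays $O(m)$ bits for them. A code that
does not must pay of order $ms$ bits for some choice of the places.

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
If the relevant lower limit is positive, Theorem~\ref{thm:main} applies. Assume
that it is zero, and fix $(Q^n)_n$. For $k\ge1$, define sets of integers by
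\[
E_k=O_k,\quad E_k^+=[1,2^{k+1})\quad\text{in case (a)},\qquad
E_k=E_k^+=\{k+1\}\quad\text{in case (b)}.
\]
The sets $E_k$ are disjoint, they do not contain $1$, and $|E_k^+|\le2|E_k|$.
Let $z(k)=\max E_k$. Since $w$ is non-decreasing, the assumption gives in both
cases
\begin{equation}\label{eq:weak}
\liminf_k\frac{\log w(z(k))}{k}=0 .
\end{equation}

\emph{Parameters.} We proceed in stages $s=1,2,\dots$, starting from
$n_0=u_1=1$. At stage $s$ we choose an integer $b\ge1$ and set
\[
n_s=2^b,\qquad m_s=u_sb,\qquad u_{s+1}=z(2^sm_s),
\]
in such a way that
\begin{equation}\label{eq:small}
\frac{2m_s}{n_s}\,w(u_{s+1})\le\frac{2^{-s}}{n_{s-1}} .
\end{equation}
To see that this is possible, use \eqref{eq:weak} to find arbitrarily large $k$
with $\log w(z(k))\le k/(2^{s+1}u_s)$. For $b=\lfloor k/(2^su_s)\rfloor$ we
have $2^sm_s\le k$, so $w(u_{s+1})\le2^{(b+1)/2}$. The left side of
\eqref{eq:small} is then at most $2u_sb\,2^{(1-b)/2}$, which tends to $0$ as
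$k\to\infty$. Note that $m_s<n_s$, that $(n_s)$ and $(u_s)$ are increasing, and
that $m_s\to\infty$.

\emph{A difficult source at stage $s$.} Write $n=n_s$ and $m=m_s$. Split
$\{1,\dots,2^sm\}$ into $m$ groups of size $2^s$. Draw
$\theta_1,\dots,\theta_m$ independently, with $\theta_i$ uniform on the $i$th
group. Let $P_\theta$ give mass $1-m/n$ to the symbol $1$, and spread mass
$1/n$ uniformly over each $E_{\theta_i}$. Whatever $\theta$ is, the message
meets $E_{\theta_i}$ with probability $1-(1-1/n)^n\ge1/2$, and it then reveals
$\theta_i$. Thus $H(\theta_i\mid X_{1:n})\le s/2$, and
\[
\E_\theta D(P_\theta^n,Q^n)\ge I(\theta;X_{1:n})
\ge ms-\sum_{i\le m}H(\theta_i\mid X_{1:n})\ge ms/2 .
\]
Fix a value of $\theta$ with $D(P_\theta^n,Q^n)\ge ms/2$, and define
\[
g_s=\frac1n\sum_{i\le m}\frac{\mathbf 1_{E^+_{\theta_i}}}{|E_{\theta_i}|}.
\]
This function dominates $P_\theta$ on $\{2,3,\dots\}$, vanishes beyond
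$u_{s+1}$, and satisfies $\|g_s\|\le2m_s/n_s$. It is non-increasing in case
(a). By \eqref{eq:small},
\begin{equation}\label{eq:mass}
\|g_s\|\le\sum_jw(j)g_s(j)\le2^{-s}/n_{s-1}.
\end{equation}

\emph{The envelope.} Let $f(1)=1$ and $f(j)=\sum_sg_s(j)$ for $j\ge2$. By
\eqref{eq:mass}, $f\le1$, $1<\|f\|\le2$ and $\sum_jw(j)f(j)<\infty$. The
support of $f$ is infinite because $m_s\to\infty$, and $f$ is non-increasing in
case (a). The source chosen at each stage belongs to $\Lambda_f$, so
\[
R^+(Q^{n_s},\Lambda_f^{n_s})\ge sm_s/2 .
\]
On the other hand, the functions $g_t$ with $t<s$ vanish beyond $u_s$. By
\eqref{eq:mass},
\[
n_s\Fb(u_s)\le2m_s+n_s\sum_{t>s}2^{-t}/n_{t-1}\le3m_s .
\]
Recall that $m_s=u_s\log n_s$. Proposition~\ref{prop:C} gives
$C(n_s)\le2\log n_s$ and
\[
S_f(n_s)\le u_sC(n_s)+n_s\Fb(u_s)\log e\le7m_s .
\]
By Proposition~\ref{prop:minimax},
$R^+(\Lambda_f^{n_s})\le7m_s+10\log n_s\le17m_s$. The ratio of the two
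redundancies at length $n_s$ is therefore at least $s/34$.
\end{proof}

\appendix

\subsection{Proof of Proposition~\ref{prop:C}}

Monotonicity and positivity are clear from \eqref{eq:capacity}. Let $\Theta$
take values in $[0,1]$, and let $J(t)$ be the mutual information between
$\Theta$ and a variable with conditional law $\Po_{t\Theta}$. The sum of $k$
conditionally independent $\Po_{\tau\Theta}$ variables is a sufficient
statistic. So $k\mapsto J(k\tau)$ is concave by \eqref{eq:concave}, and it
vanishes at $0$. It follows that $J(a\lambda)\le aJ(\lambda)$ for rational
$a\ge1$. Taking the supremum over $\Theta$ gives $C(a\lambda)\le aC(\lambda)$,
and this extends to real $a\ge1$ by monotonicity. Thus $C(\lambda)/\lambda$ is
non-increasing, and $C$ is continuous on $(0,\infty)$.

For $x\le\lambda$, we have
$D(\Po_x,\Po_\lambda)=(x\ln(x/\lambda)+\lambda-x)\log e\le\lambda\log e$. Hence
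$C(\lambda)\le\lambda\log e$.

For $k>\lambda$, the maximum of $\Po_x(k)$ over $x\le\lambda$ is attained at
$x=\lambda$. With \eqref{eq:mode}, this gives
\[
\sum_k\sup_{x\le\lambda}\Po_x(k)\le1+\sum_{0\le k\le\lambda}(1+k)^{-1/2}
\le2\sqrt{1+\lambda}.
\]
Taking $q(k)$ proportional to $\sup_{x\le\lambda}\Po_x(k)$ yields
$C(\lambda)\le\varphi(\lambda)+1$.

Finally, let $\Theta$ be uniform on $[0,\lambda]$ in \eqref{eq:capacity}. Its
differential entropy is $\log\lambda$, and $\E(\Theta-Y)^2=\lambda/2$. By the
maximum entropy property of the Gaussian distribution, the conditional
differential entropy of $\Theta$ given $Y$ is at most
$\frac12\log(\pi e\lambda)$. Therefore
\[
C(\lambda)\ge\frac12\log\max\Big(1,\frac{\lambda}{\pi e}\Big)
\ge\varphi(\lambda)-\frac12\log(1+\pi e)\ge\varphi(\lambda)-2 .
\]

\subsection{Proof of Proposition~\ref{prop:rv}}

Write $\nu=\nu_f$ and let $g\in\{C,\varphi\}$. By Proposition~\ref{prop:C},
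$|g(\lambda)-\frac12\log\max(1,\lambda)|\le2\min(1,\lambda)$. By Fubini's
theorem,
\[
\sum_j\ln\max(1,tf(j))=\int_1^t\frac{\nu(s)}s\dd s,\qquad
\sum_j\min(1,tf(j))=t\int_t^\infty\frac{\nu(s)}{s^2}\dd s .
\]
Let $\alpha=0$. By Karamata's theorem \citep[Propositions~1.5.9a
and~1.5.10]{BGT89}, the first expression is slowly varying and its ratio to
$\nu(t)$ tends to infinity, while the second is equivalent to $\nu(t)$. This
proves the claims for $\alpha=0$.

Let $\alpha>0$ and $0<\epsilon<\min(\alpha,1-\alpha)$. The function $g$ is
continuous and non-decreasing with $g(0)=0$, so
\[
\frac1{\nu(t)}\sum_jg(tf(j))=\int_0^\infty\frac{\nu(t/x)}{\nu(t)}\dd g(x).
\]
The integrand converges to $x^{-\alpha}$. For $t\ge t_0$ it is bounded by a
constant times $\max(x^{-\alpha-\epsilon},x^{-\alpha+\epsilon})$. When
$t/x\ge t_0$, this is \eqref{eq:potter}. When $1\le t/x<t_0$, the integrand is
at most
\[
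\nu(t_0)/\nu(t)\le2(t_0/t)^{\alpha-\epsilon}\le2(t_0/x)^{\alpha-\epsilon}.
\]
When $t/x<1$, it vanishes. Since $g(x)=O(x)$ at $0$ and $g(x)=O(\log x)$ at
infinity, integration by parts shows that the bound is integrable against
$\mathrm{d}g$. By dominated convergence, the integral tends to
\[
\int_0^\infty x^{-\alpha}\dd g(x)=\alpha\int_0^\infty g(x)x^{-1-\alpha}\dd x .
\]
In particular $\Phi_f$ is equivalent to a positive multiple of $\nu$, so it is
regularly varying with index $\alpha$.

\end{document}
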